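\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Jet schemes of toric surfaces: a short proof]
{Jet schemes of toric surfaces: a short proof\\
\vspace{0.5cm}
Espaces de jets des surfaces toriques : une preuve courte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mourtada's description of the irreducible components
of the space of $m$-jets through the singular point of a normal toric surface.
After division of a jet by a power of $t$, everything is read off from a single
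equation $ab=t^d$ in a truncated polynomial ring.

\vskip 0.5\baselineskip
\noindent R\'ESUM\'E.
Nous donnons une preuve courte de la description, due \`a Mourtada, des
composantes irr\'eductibles de l'espace des $m$-jets passant par le point
singulier d'une surface torique normale. Apr\`es division d'un jet par une
puissance de $t$, tout se lit sur une seule \'equation $ab=t^d$ dans un anneau
de polyn\^omes tronqu\'es.
\end{abstract}

\maketitle

\section{Introduction}

The use of arcs to study singularities goes back to Nash \cite{N}. Their finite
order analogues, the jets, form schemes with explicit equations (see \cite{EM}),
but finding the irreducible components from these equations is usually hard.
For a normal toric surface $S$, the motivic series of the truncated arcs was
computed by Lejeune-Jalabert and Reguera \cite{LR}, and that of the jet schemes
by Nicaise \cite{Ni}. The components of the jet schemes were found by Mourtada:
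those lying over the singular point are closures of contact loci of two
consecutive coordinates. He announced this with a sketch of proof in \cite{Mo1}
and gave the details in \cite{Mo2}.

That proof is the only one we know of. It starts from Riemenschneider's
generators of the ideal of $S$ \cite{R}, and uses five families of syzygies
among them to pass to singularities of type $A_n$, whose jet schemes are
studied beforehand. To see that the contact loci account for all the jets, it
then constructs arcs with prescribed orders, and argues by induction on $m$
and, for even $m$, by a second induction on the embedding dimension.

In this note we prove the same theorem, in any characteristic and with the
dimensions of the components, without any of these steps. We substitute
$x=\tau y$ in the equations of $S$ and divide by $\tau^2$. On each chart
$y_i\neq0$, the resulting scheme embeds as a closed subscheme in an explicit
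irreducible threefold, and for reasons of dimension it is the whole threefold.
This observation is made before taking jets, and it replaces the syzygies.
Putting $\tau=t^s$ then describes the jets of order $s$ for all $m$ and $s$ at
once. Of $S$ we use only its dimension, the relations $E_{ij}$ below, and the
absence of linear terms in its equations. We never need to know that the
$E_{ij}$ generate its ideal.

Dividing a jet by $t$ is a familiar device for cones (see for instance
\cite[Section 5]{Y}), and a weighted form of it is applied to $A_n$ in
\cite{Mo2}. The substitution $x=\tau y$ comes from the deformation to the
tangent cone \cite[Chapter 5]{F}. From \cite{Mo1,Mo2} we keep the notation, the
idea of sorting jets by their order and projecting to three consecutive
coordinates, the elementary Lemma \ref{order}, and the use of dimensions to
exclude inclusions. No result of those papers is assumed.

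\section{Jets through the singular point of a toric surface}

We work over an algebraically closed field $\K$. Let $0<p<q$ be coprime
integers, let $\sigma$ be the cone spanned by $(1,0)$ and $(p,q)$, and let
$S=\Spec\K[\sigma^\vee\cap\mathbb Z^2]$. Write $q/p=[c_2,\dots,c_{e-1}]$, with
all $c_i\geq2$, for the Hirzebruch--Jung continued fraction. We recall from
\cite[Section 1.6]{O} that the semigroup $\sigma^\vee\cap\mathbb Z^2$ has
minimal generators $u_1,\dots,u_e$ with $u_{h-1}+u_{h+1}=c_hu_h$, and that $e$
is the embedding dimension of $S$ at its singular point $O$. As in \cite{Mo1},
we assume $e\geq4$.

The monomials $x_i=x^{u_i}$ embed $S$ in $\A^e$, with $O$ at the origin. Since
$e$ is the embedding dimension, the ideal $I$ of $S$ lies in
$(x_1,\dots,x_e)^2$. Adding the relations $u_{h-1}+u_{h+1}=c_hu_h$ for $i<h<j$
shows that $I$ contains
\[
E_{ij}=x_ix_j-x_{i+1}x_{j-1}\prod_{i<h<j}x_h^{c_h-2}
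\qquad(1\leq i,\ \ i+2\leq j\leq e).
\]
In particular it contains $E_{i-1,i+1}=x_{i-1}x_{i+1}-x_i^{c_i}$.

Fix $m\geq1$. Only the topology of the jet scheme $S_m$ is at issue, so we
identify $S_m$ with its set of $\K$-points. These are the $e$-tuples
$\gamma=(\gamma_1,\dots,\gamma_e)$ of polynomials in $t$ of degree at most $m$
such that $f(\gamma)\equiv0 \bmod t^{m+1}$ for all $f\in I$. For $s\geq 1$
consider the closed subset
\[
J_s=\{\gamma\in S_m \mid t^s \text{ divides every }\gamma_j\}.
\]
The space of jets through $O$ is $S_m^0=J_1$. We call a triple of integers
$(i,s,l)$ \emph{admissible} if
\[
2\leq i\leq e-1,\qquad 1\leq s\leq\lceil m/2\rceil,\qquad
s\leq l\leq m_i^s:=\min\{(c_i-1)s,\ m+1-s\}.
\]
For such a triple we put
\[
D_{i,m}^{s,l}=\{\gamma\in S_m\mid \ord_t\gamma_i=s,\ \ord_t\gamma_{i+1}=l\},
\qquad C_{i,m}^{s,l}=\overline{D_{i,m}^{s,l}}.
\]

\begin{lem}\label{order}
If $(i,s,l)$ is admissible, then $C_{i,m}^{s,l}\subset J_s$.
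\end{lem}

\begin{proof}
Let $\gamma\in D_{i,m}^{s,l}$. As $s+l\leq\min\{c_is,m+1\}$, the relation
$E_{i-1,i+1}$ gives $t^{s+l}\mid\gamma_{i-1}\gamma_{i+1}$. Thus
$t^s\mid\gamma_j$ for $|j-i|\leq1$. Now let $|j-i|\geq2$, and suppose that
$t^s\mid\gamma_h$ for all $h$ strictly between $i$ and $j$. As $2s\leq m+1$,
the relation $E_{ij}$ or $E_{ji}$ gives $t^{2s}\mid\gamma_i\gamma_j$, so
$t^s\mid\gamma_j$. Hence $D_{i,m}^{s,l}$ lies in the closed set $J_s$.
\end{proof}

An element $f$ of $I$ has no term of degree less than $2$, so
\[
\tilde f(\tau,y):=\tau^{-2}f(\tau y_1,\dots,\tau y_e)
\]
is a polynomial. Let $B=\K[\tau,y_1,\dots,y_e]/(\tilde f: f\in I)$. We compare
$B$ with the rings
\begin{gather*}
B_1=\K[\tau,y_1^{\pm1},y_2],\qquad B_e=\K[\tau,y_{e-1},y_e^{\pm1}],\\
B_i=\K[\tau,y_{i-1},y_i^{\pm1},y_{i+1}]/(y_{i-1}y_{i+1}-\tau^{c_i-2}y_i^{c_i})
\qquad(2\leq i\leq e-1).
\end{gather*}
The relation defining $B_i$ is $\tilde E_{i-1,i+1}$, so it holds in $B$.

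\begin{lem}\label{chart}
For $1\leq i\leq e$, the natural map $B_i\to B[y_i^{-1}]$ is an isomorphism.
\end{lem}

\begin{proof}
For $|j-i|\geq2$, the relation $\tilde E_{ij}$ or $\tilde E_{ji}$ expresses
$y_iy_j$ as a monomial in $\tau$ and the $y_h$ with $h$ strictly between $i$
and $j$. By induction on $|j-i|$, every $y_j$ is in the image. So the map is
surjective.

The ring $B_i$ is a domain of dimension $3$: its relation, when there is one,
is linear in $y_{i-1}$ with coprime coefficients. On the other hand
$(\tau,y)\mapsto(\tau,\tau y)$ identifies the open set $\{\tau y_i\neq0\}$ of
$\Spec B$ with $\mathbb G_m\times(S\cap\{x_i\neq0\})$, so
$\dim B[y_i^{-1}]\geq3$. A proper quotient of $B_i$ has dimension at most $2$.
So the map is injective.
\end{proof}

We now divide by $t^s$. Fix $s$ with $1\leq s\leq\lceil m/2\rceil$, and put
\[
r=m+1-2s,\qquad R=\K[t]/(t^r),\qquad d_i=m_i^s-s=\min\{(c_i-2)s,\ r\}.
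\]
We regard $R$ as an affine space of dimension $r$. It is the disjoint union of
the locally closed sets $t^kR^*$, $0\leq k\leq r$, where $R^*$ is the group of
units, and $\dim t^kR^*=r-k$. The value $r=0$ is allowed. In that case $R=R^*$
is the zero ring, and each of the sets $Y$, $Y_i$, $Y_{i,0}$ below is a point.

A polynomial $\gamma_j$ of degree at most $m$ which is divisible by $t^s$ can
be written uniquely as
\[
\gamma_j=t^s(y_j+t^rz_j),\qquad \deg y_j<r,\quad \deg z_j<s.
\]
For $f\in I$ we then have
$f(\gamma)=t^{2s}\tilde f(t^s,y+t^rz)\equiv t^{2s}\tilde f(t^s,y)\bmod t^{m+1}$.
There is thus no condition on $z$, and
\begin{equation}\label{prod}
J_s=Y\times\A^{es},\qquad
Y:=\{y\in R^e\mid \tilde f(t^s,y)=0\text{ in }R\text{ for all }f\in I\}.
\end{equation}
Let $Y_i$ be the open subset of $Y$ where $y_i\in R^*$. Its points are the
$\K$-algebra maps $B[y_i^{-1}]\to R$ sending $\tau$ to $t^s$. By Lemma
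\ref{chart}, forgetting the $y_j$ with $|j-i|\geq2$ gives isomorphisms of
varieties
\begin{gather}
Y_1\simeq R^*\times R,\qquad Y_e\simeq R\times R^*,\label{ends}\\
Y_i\simeq\{(a,v,b)\in R\times R^*\times R\mid ab=t^{d_i}v^{c_i}\}
\qquad(2\leq i\leq e-1).\label{node}
\end{gather}
In \eqref{node}, the element $b=y_{i+1}$ divides $t^{d_i}$. So for
$2\leq i\leq e-1$ we get a partition into locally closed sets
\begin{equation}\label{part}
Y_i=\bigsqcup_{k=0}^{d_i}Y_{i,k},\qquad
Y_{i,k}:=\{y\in Y_i\mid y_{i+1}\in t^kR^*\}.
\end{equation}

\begin{prop}\label{irr}
Let $(i,s,l)$ be admissible and let $k=l-s$. Then $Y_{i,k}$ is irreducible of
dimension $2r$, and $C_{i,m}^{s,l}=\overline{Y_{i,k}}\times\A^{es}$. In
particular $C_{i,m}^{s,l}$ is irreducible, and
\[
\dim C_{i,m}^{s,l}=2r+es=2(m+1)+(e-4)s.
\]
Equivalently, it has codimension $se+(m+1-2s)(e-2)$ in $\A^e_m=\A^{e(m+1)}$.
\end{prop}

\begin{proof}
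The annihilator of $t^k$ in $R$ is $t^{r-k}R$, of dimension $k$. So, under
\eqref{node}, the set $Y_{i,k}$ is the image of $R^*\times R^*\times t^{r-k}R$
by the morphism
\[
(v,w,\varepsilon)\longmapsto(t^{d_i-k}v^{c_i}w^{-1}+\varepsilon,\ v,\ t^kw),
\]
and it is irreducible. The projection $(a,v,b)\mapsto(v,b)$ maps it onto
$R^*\times t^kR^*$, and the fibres are cosets of $t^{r-k}R$. Its dimension is
therefore $r+(r-k)+k=2r$.

By Lemma \ref{order} and \eqref{prod}, $D_{i,m}^{s,l}$ is the open subset of
$Y_{i,k}\times\A^{es}$ where the coefficient of $t^s$ in $\gamma_i$ and that of
$t^l$ in $\gamma_{i+1}$ are nonzero. It contains the points with
$z_i=z_{i+1}=1$, so it is nonempty, hence dense.
\end{proof}

\begin{lem}\label{ident}
For $2\leq i\leq e-2$ and $1\leq s\leq\lceil m/2\rceil$, we have
$C_{i,m}^{s,s}=C_{i+1,m}^{s,m_{i+1}^s}$.
\end{lem}

\begin{proof}
On $Y_{i,0}$ both $y_i$ and $y_{i+1}$ are units, and
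$y_iy_{i+2}=t^{d_{i+1}}y_{i+1}^{c_{i+1}}$. Thus
$Y_{i,0}\subset Y_{i+1,d_{i+1}}$. These two sets are irreducible of the same
dimension, so they have the same closure, and Proposition \ref{irr} gives the
equality.
\end{proof}

\begin{prop}\label{cover}
$S_m^0$ is the union of the $C_{i,m}^{s,l}$ over all admissible triples.
\end{prop}

\begin{proof}
These sets lie in $S_m^0$ by Lemma \ref{order}. Conversely, let
$\gamma\in S_m^0$. Take the largest $s\leq\lceil m/2\rceil$ with
$\gamma\in J_s$, and write $\gamma=(y,z)$ as in \eqref{prod}. By \eqref{part}
and Proposition \ref{irr}, it suffices to show that $y\in\overline{Y_i}$ for
some $i$ with $2\leq i\leq e-1$.

Since $R^*$ is dense in $R$, \eqref{ends} gives $Y_1\subset\overline{Y_2}$ and
$Y_e\subset\overline{Y_{e-1}}$. So we are done if some $y_j$ is a unit. If none
is, then $r\geq1$ and $\gamma\in J_{s+1}$. This forces $s=\lceil m/2\rceil$, so
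$r=1$, $R=\K$ and $y=0$. In this case $Y$ is defined by the quadratic forms
$\tilde f(0,\cdot)$. The nonempty set $Y_2$ is then stable under multiplication
by $\K^*$, and $0\in\overline{Y_2}$.
\end{proof}

\begin{thm}[Mourtada]\label{main}
For every $m\geq1$, the sets $C_{i,m}^{s,l}$ with $2\leq i\leq e-1$,
$1\leq s\leq\lceil m/2\rceil$ and $s\leq l\leq m_i^s$ are exactly the
irreducible components of $S_m^0$. The equalities among them are precisely those
generated by $C_{i,m}^{s,s}=C_{i+1,m}^{s,m_{i+1}^s}$, $2\leq i\leq e-2$.
\end{thm}

\begin{proof}
Call an admissible triple $(i,s,l)$ \emph{final} if $l>s$ or $i=e-1$. Repeated
use of Lemma \ref{ident} leads from any admissible triple to a final one. In
view of Propositions \ref{irr} and \ref{cover}, it remains to show that two
final triples with $C_{i,m}^{s,l}\subset C_{i',m}^{s',l'}$ are equal.

The first set contains a jet with $\ord_t\gamma_i=s$ and the second lies in
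$J_{s'}$, so $s\geq s'$. As $e\geq4$, Proposition \ref{irr} gives
$\dim C_{i,m}^{s,l}\geq\dim C_{i',m}^{s',l'}$. The two sets are therefore
equal, and $s=s'$ by symmetry. The nonempty locally closed sets $Y_{i,l-s}$ and
$Y_{i',l'-s}$ then have the same closure, so they have a common point $y$.

Suppose that $i<i'$. The unit $y_iy_{i'}$ is a multiple of $y_{i+1}$: this is
clear if $i'=i+1$, and follows from $\tilde E_{ii'}$ otherwise. So $y_{i+1}$ is
a unit and $l=s$. Since $i<e-1$, this contradicts the finality of $(i,s,l)$.
By symmetry $i=i'$, and then $l=l'$ because \eqref{part} is a partition.
\end{proof}

\begin{rem}
The jets centred on the smooth surface $S\setminus\{O\}$ form an irreducible
open subset of $S_m$ of dimension $2(m+1)$. Its closure contains no
$C_{i,m}^{s,l}$, since these lie over $O$ and have dimension at least $2(m+1)$.
So the components of $S_m$ are this closure and the components of $S_m^0$.
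\end{rem}

The integer $s$ is called in \cite{Mo1} the \emph{index of speciality} of the
component $C_{i,m}^{s,l}$. Counting final triples recovers the numerical
results of that note.

\begin{cor}
For $1\leq s\leq\lceil m/2\rceil$, the space $S_m^0$ has
\[
1+\sum_{i=2}^{e-1}\min\{(c_i-2)s,\ m+1-2s\}
\]
irreducible components with index of speciality $s$. If $m+1\geq\max_ic_i$,
there are as many components of index $1$ as there are exceptional curves in the
minimal resolution of $S$.
\end{cor}

\begin{proof}
For a given $s$, the final triples are $(e-1,s,s)$ and, for each $i$, the $d_i$
triples with $s<l\leq m_i^s$. If $s=1$ and $m+1\geq\max_ic_i$, their number is
$1+\sum_i(c_i-2)$. This is the number of exceptional curves by
\cite[Lemma 1.22 and Corollary 1.23]{O}.
\end{proof}

\begin{thebibliography}{Mo2}

\bibitem[EM]{EM} L. Ein and M. Musta\c t\u a, \emph{Jet schemes and
singularities}, in: Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math.
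80, Part 2, Amer. Math. Soc., 2009, 505--546.

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

\bibitem[LR]{LR} M. Lejeune-Jalabert and A. J. Reguera, \emph{The Denef--Loeser
series for toric surface singularities}, Rev. Mat. Iberoamericana 19 (2003),
581--612.

\bibitem[Mo1]{Mo1} H. Mourtada, \emph{Jet schemes of toric surfaces}, C. R.
Math. Acad. Sci. Paris 349 (2011), 563--566; arXiv:1012.2808.

\bibitem[Mo2]{Mo2} H. Mourtada, \emph{Jet schemes of normal toric surfaces},
Bull. Soc. Math. France 145 (2017), 237--266. Our comments refer to the
preprint version, arXiv:1104.4297.

\bibitem[N]{N} J. F. Nash, \emph{Arc structure of singularities}, Duke Math. J.
81 (1995), 31--38.

\bibitem[Ni]{Ni} J. Nicaise, \emph{Motivic generating series for toric surface
singularities}, Math. Proc. Cambridge Philos. Soc. 138 (2005), 383--400.

\bibitem[O]{O} T. Oda, \emph{Convex Bodies and Algebraic Geometry}, Springer,
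1988.

\bibitem[R]{R} O. Riemenschneider, \emph{Deformationen von
Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. 209 (1974),
211--248.

\bibitem[Y]{Y} C. Yuen, \emph{Jet schemes of determinantal varieties},
arXiv:math/0608632.

\end{thebibliography}

\end{document}
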